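# The inverse problem for non-archimedean entire curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Nevanlinna's inverse problem, with both deficiencies and ramification indices prescribed, for entire curves in $\mathbb P^n$ and hyperplanes in general position over a non-archimedean field of characteristic $0$. For meromorphic functions the known relations are the only restrictions. For $n\ge 2$ they do not suffice, and we find all the missing inequalities. The growth of the curve can be prescribed as well.

**Contents**

§0. Introduction/Main Results
§1. Background
§2. Admissible weights
§3. Entire curves with prescribed deficiencies and ramification

## §0. Introduction/Main Results

Nevanlinna's inverse problem asks which numbers occur as the deficiencies and ramification indices of a meromorphic function. Over $\mathbb C$ it was solved by Drasin (cf. [Drasin]). Over a non-archimedean field the possible deficiencies are known (cf. [Cherry-Ye]). To our knowledge the full problem, in which ramification is prescribed too, has remained unsolved even for meromorphic functions. We solve it here for entire curves in every dimension.

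Let $K$ be an algebraically closed field of characteristic $0$, complete for a non-trivial non-archimedean absolute value. Its residue characteristic is arbitrary. An *entire curve* $f:K\to\mathbb P^n$, $n\ge1$, is given by entire functions $f_0,\dots,f_n$ without common zeros. It is *non-degenerate* if its image lies in no hyperplane. For $r\ge1$ and a hyperplane $H=\{L=0\}$ put

$$T(r)=\log\max_i|f_i|_r,\qquad m(r,H)=T(r)-\log|L(f)|_r,$$

$$N_1(r,H)=\sum_{z\in K}\bigl(\operatorname{ord}_zL(f)-n\bigr)^+\log^+\frac{r}{\max(1,|z|)} .$$

Thus $N_1$ counts the multiplicities discarded by Cartan's truncation at level $n$. The *deficiency* and the *ramification index* of $H$ are

$$\delta_f(H)=\liminf_{r\to\infty}\frac{m(r,H)}{T(r)},\qquad \theta_f(H)=\liminf_{r\to\infty}\frac{N_1(r,H)}{T(r)} .$$

For $n=1$ these are Nevanlinna's invariants.

Let $H_j=\{L_j=0\}$, $j\in J$, be a finite or countable family of hyperplanes in *general position*: any $n+1$ or fewer of the $L_j$ are linearly independent. Our first result is the following (cf. Lemma 2.1.2, Proposition 2.2.1, and 3.4).

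**Theorem A.** *Let $\delta_j,\theta_j\in[0,1]$ for $j\in J$. There exists a non-degenerate entire curve $f$ with $\delta_f(H_j)=\delta_j$ and $\theta_f(H_j)=\theta_j$ for all $j$ if and only if the following hold.*

*(i) At most $n$ of the $\delta_j$ are non-zero.*

*(ii) $\sum_{j\in J}(\delta_j+\theta_j)\le n+1$.*

*(iii) For every $I\subset J$ of cardinality $k$, where $1\le k\le n$,*

$$\sum_{j\in I}(\delta_j+\theta_j)+\sum_{s>n+1-k}\delta^I_{(s)}\le k .$$

*Here $\delta^I_{(1)}\ge\delta^I_{(2)}\ge\cdots$ are the non-zero $\delta_j$ with $j\notin I$, followed by zeros.*

Conditions (i) and (ii) are the known defect relations. For $k=1$, condition (iii) is the familiar inequality $\delta_j+\theta_j\le1$. For each $k$ with $2\le k\le n$ it is a further restriction, independent of the others (cf. Examples 3.6).

The existence half of Theorem A holds in a more precise form. Assume (i). If a non-zero form $L$ can be written as $\sum_{\delta_j>0}c_jL_j$, put $\omega(L)=\min\{\delta_j: c_j\ne0\}$. Otherwise put $\omega(L)=0$. General position gives $\omega(L_j)=\delta_j$. By the ultrametric inequality, every curve with the deficiencies $\delta_j$ has deficiency at least $\omega(L)$ at $\{L=0\}$.

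**Theorem B.** *Assume (i), (ii) and (iii). Let $\varphi(r)$ be a convex function of $\log r$ with $\varphi(r)/\log r\to\infty$. Then there exists an entire curve $f$ with Zariski dense image such that $T(r)\sim\varphi(r)$ and, for every hyperplane $H=\{L=0\}$,*

$$\lim_{r\to\infty}\frac{m(r,H)}{T(r)}=\omega(L),\qquad \lim_{r\to\infty}\frac{N_1(r,H)}{T(r)}=\begin{cases}\theta_j&\text{if }H=H_j,\\0&\text{if $H$ is none of the }H_j.\end{cases}$$

*Moreover, any entire curve can be approximated uniformly on any given disc by such curves $f$.*

The characteristic function of every transcendental curve satisfies the hypothesis on $\varphi$. So the values of $\delta_j$ and $\theta_j$ place no restriction on the growth of a transcendental solution. For $n=1$ the two theorems give the non-archimedean counterpart of Drasin's theorem.

**Corollary C.** *Let $a_j\in\mathbb P^1(K)$, $j\in J$, be distinct, and let $\delta_j,\theta_j\ge0$. There exists a transcendental meromorphic function on $K$ with deficiency $\delta_j$ and ramification index $\theta_j$ at $a_j$, and with both invariants zero at all other values, if and only if*

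$$\delta_j+\theta_j\le1\ \text{ for all }j,\qquad \sum_j(\delta_j+\theta_j)\le2,$$

*and at most one $\delta_j$ is non-zero. It can be chosen of any order in $[0,\infty]$.*

The paper is organised as follows. In §1 we recall Jensen's formula and the properties of Wronskians. In §2 we express (i), (ii) and (iii) as a semistability condition and prove that it is necessary. We then show that it makes a polynomial interpolation problem solvable with almost no loss in the degrees. In §3 we place copies of this problem on a sequence of small discs and patch their solutions into an entire curve.

The non-archimedean second main theorem for hyperplanes is found in [Khoai-Tu], [Boutabaa] and [Cherry-Ye], and its untruncated form is sharpened in [Ru]. The work closest to ours is [Cherry-Ye], which solves the inverse problem for deficiencies alone. Our Wronskian estimates follow the method of [Cartan]. Attaching a degree to each subspace of a space with several filtrations, and imposing semistability, is an idea taken from Diophantine approximation (cf. [Faltings-Wüstholz]).

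**Notations.** We write $x^+=\max(x,0)$, $\mathcal A$ for the ring of entire functions on $K$, and $V$ for the space of linear forms on $K^{n+1}$. For $g=\sum g_kz^k\in\mathcal A$ we put $|g|_r=\max_k|g_k|r^k$. This norm is multiplicative and extends to meromorphic functions. The norm of a vector or matrix is the maximum of the norms of its entries.

A *divisor* is a function $E:K\to\mathbb Z$ whose support meets every disc in a finite set. For $r\ge1$ we put

$$N(r,E)=\sum_zE(z)\log^+\frac r{\max(1,|z|)},$$

and we write $N(r,g)$ when $E$ is the divisor of $g$.

## §1. Background

The following facts are standard (cf. [Cherry]).

**Proposition 1.1.** *Let $g\in\mathcal A$ be non-zero and $r\ge1$.*

*(i) (Jensen's formula) $N(r,g)=\log|g|_r-\log|g|_1$.*

*(ii) $|g'|_r\le|g|_r/r$.*

*(iii) Every non-zero vector in $\mathcal A^{n+1}$ can be written $\kappa f$, where $\kappa\in\mathcal A$ and the entries of $f$ are entire without common zeros.*

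Let $U\subset\mathcal A$ be a $K$-subspace of dimension $k$, with $1\le k\le n+1$. We write $W_U$ for the Wronskian of a basis of $U$. It is well defined up to a constant, and it is non-zero because $K$ has characteristic $0$.

**Lemma 1.2.** *(i) For every basis $g_1,\dots,g_k$ of $U$ we have $\log|W_U|_r\le\sum_i\log|g_i|_r+O(1)$. If the $g_i$ are polynomials, then $\deg W_U\le\sum_i\deg g_i$.*

*(ii) If $g_1,\dots,g_s\in U$ are linearly independent, then for every $z\in K$*

$$\operatorname{ord}_zW_U\ge\sum_{i=1}^s(\operatorname{ord}_zg_i-n)^+ .$$

*(iii) $W_{\kappa U}=\kappa^kW_U$ for every non-zero $\kappa\in\mathcal A$.*

*Proof.* For (i), expand the determinant and use Proposition 1.1(ii). For (ii), complete the $g_i$ to a basis. The column belonging to $g_i$ consists of derivatives of order at most $n$, each of which vanishes at $z$ to order at least $(\operatorname{ord}_zg_i-n)^+$. Assertion (iii) follows from Leibniz's rule by row operations. ∎

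## §2. Admissible weights

### 2.1

A *system of weights* is a family $(\delta,\theta)=(\delta_j,\theta_j)_{j\in J}$ of pairs of numbers in $[0,1]$. For $0\le t<1$ put

$$F^t=\operatorname{span}\{L_j:\delta_j>t\}\subset V .$$

The *degree* of a subspace $A\subset V$ is

$$\deg A=\sum_{j:\,L_j\in A}\theta_j+\int_0^1\dim(A\cap F^t)\,dt .$$

**Definition 2.1.1.** A system of weights is *admissible* if $F^0\ne V$ and $\deg A\le\dim A$ for every subspace $A\subset V$. It is *saturated* if, in addition, $\deg V=n+1$.

If $A'\subset A$ is the span of those $L_j$ which lie in $A$, then

$$\deg A-\deg A'\le\dim A-\dim A'.$$

Hence it is enough to test the inequality $\deg A\le\dim A$ on subspaces spanned by some of the $L_j$.

**Lemma 2.1.2.** *A system of weights is admissible if and only if it satisfies (i), (ii) and (iii) of Theorem A.*

*Proof.* By general position, $F^0\ne V$ is equivalent to (i). Assume this, and put $J_t=\{j:\delta_j>t\}$. Then $\dim F^t=|J_t|$. So $\deg V=\sum_j(\delta_j+\theta_j)$, and the inequality for $V$ is (ii).

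Let $A$ be spanned by the $L_j$ with $j\in I$, where $|I|=k\le n$. It has dimension $k$ and contains no other $L_j$. Since $\dim(A+F^t)=\min(n+1,|I\cup J_t|)$, we have

$$\dim(A\cap F^t)=|I\cap J_t|+\bigl(|J_t\setminus I|-(n+1-k)\bigr)^+ .$$

Integrating over $t$ shows that $\deg A$ is the left side of (iii). ∎

### 2.2

We now prove the necessity in Theorem A.

**Proposition 2.2.1.** *If $f$ is a non-degenerate entire curve, then the weights $\delta_j=\delta_f(H_j)$, $\theta_j=\theta_f(H_j)$ are admissible.*

*Proof.* These numbers lie in $[0,1]$ by Jensen's formula. By definition,

$$\log|L_j(f)|_r\le(1-\delta_j+o(1))\,T(r).$$

If $F^0=V$, each $f_i$ is a linear combination of finitely many $L_j(f)$ with $\delta_j>0$. This gives $T(r)\le(1-c+o(1))T(r)$ for some $c>0$, which is impossible since $T(r)\to\infty$. So $F^0\neq V$, and $\omega$ is defined. The ultrametric inequality gives, for every $L\ne0$,

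$$\log|L(f)|_r\le(1-\omega(L)+o(1))\,T(r).$$

Let $A\subset V$ have dimension $k\ge1$, and let $W$ be the Wronskian of the space $\{L(f):L\in A\}$. Choose a basis $M_1,\dots,M_k$ of $A$ which contains a basis of each $A\cap F^t$. Then $\sum_i\omega(M_i)=\int_0^1\dim(A\cap F^t)\,dt$. Jensen's formula and Lemma 1.2(i) give

$$N(r,W)\le\Bigl(k-\int_0^1\dim(A\cap F^t)\,dt+o(1)\Bigr)T(r).$$

At any point $z$, at most $n$ of the functions $L_j(f)$ vanish, and those which do are linearly independent. By Lemma 1.2(ii), for every finite set $J'$ of indices $j$ with $L_j\in A$,

$$\sum_{j\in J'}N_1(r,H_j)\le N(r,W).$$

Divide by $T(r)$, let $r\to\infty$, and take the supremum over $J'$. This gives $\deg A\le k$. ∎

### 2.3

From now on $(\delta,\theta)$ is a fixed admissible system. Since $K$ is uncountable, we may add countably infinitely many *auxiliary* hyperplanes to the family while keeping it in general position. We give them the weights $\delta_j=\theta_j=0$. This changes neither $\deg$ nor $\omega$, so it suffices to prove Theorem B for the enlarged family.

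**Lemma 2.3.1.** *There exist saturated systems $(\delta,\theta^d)$, $d\ge1$, such that*

- *the set $S_d=\{j:\theta^d_j\ne0\}$ is finite, with $|S_d|=o(d)$;*
- *$\theta_j^d\to\theta_j$ for every $j$.*

*Proof.* First replace $\theta_j$ by $0$ outside a finite set of non-auxiliary indices. The system stays admissible. Let $s=n+1-\deg V\ge0$ for this system. Choose an integer $M$ such that $(n+1)/M\le1-\delta_j$ whenever $\delta_j<1$. Give $M$ of the auxiliary indices the weight $\theta_j=s/M$. For the new system $\deg V=n+1$. We claim that it is admissible.

Let $A\ne V$ be spanned by some of the $L_j$. We prove $\deg A\le\dim A$ by induction on the number of auxiliary forms in $A$. If there are none, the degree has not changed.

Otherwise write $A=A'\oplus KL$, where $L$ is auxiliary and $A'$ is spanned by the other $L_j$ in $A$. The difference $\dim(A\cap F^t)-\dim(A'\cap F^t)$ is $1$ if $L\in A'+F^t$, and $0$ otherwise. The space $A'+F^t$ is spanned by forms of the family other than $L$. By general position it contains $L$ only if it equals $V$. This happens for $t$ in an interval $[0,\tau)$, where $\tau$ is $0$ or one of the $\delta_j$.

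If $\tau<1$, then $\deg A\le\deg A'+s/M+\tau\le\dim A$.

If $\tau=1$, then $A+F^t=V$ for all $t$, so $\dim(A\cap F^t)=\dim F^t-\operatorname{codim}A$. Hence $\deg A\le\deg V-\operatorname{codim}A=\dim A$. This proves the claim.

Let the finite set exhaust the non-auxiliary indices and let $M\to\infty$. We obtain saturated systems of finite support converging to $\theta$ pointwise. Repeating each of them sufficiently often gives $|S_d|=o(d)$. ∎

Choose a basis $x_0,\dots,x_n$ of $V$ which contains all the $L_j$ with $\delta_j>0$, and use it as the system of coordinates. Put $\gamma_i=1-\omega(x_i)$. Then

$$F^t=\operatorname{span}\{x_i:1-\gamma_i>t\},\qquad \max_i\gamma_i=1,\qquad \sum_i\gamma_i=\sum_j\theta^d_j\ \text{ for all } d. \tag{1}$$

Scale each $L_j$ so that its coefficients have absolute value at most $1$. Fix distinct elements $c_j\in K$, $j\in J$, with $|c_j|\le1$. Put

$$m_{d,j}=\lfloor d\theta^d_j\rfloor,\qquad \sigma_d=(n+1)(1+n|S_d|),$$

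so that $\sigma_d=o(d)$. Define

$$\mathcal P_d=\{P\in K[w]^{n+1}:\deg P_i\le\lfloor d\gamma_i\rfloor+\sigma_d\ \text{for all }i\},\qquad \mathcal Q_d=\bigoplus_{j\in S_d}K[w]/(w-c_j)^{m_{d,j}} .$$

**Proposition 2.3.2.** *The map $\mathcal P_d\to\mathcal Q_d$, $P\mapsto(L_j(P))_j$, is surjective.*

*Proof.* Throughout, degrees of subspaces refer to $(\delta,\theta^d)$. On $\mathbb P^1_K$ consider the surjective map of sheaves given by the $L_j$,

$$\bigoplus_{i}\mathcal O(\lfloor d\gamma_i\rfloor\cdot\infty)\longrightarrow\bigoplus_{j\in S_d}\mathcal O/\mathfrak m_{c_j}^{m_{d,j}} .$$

Its kernel $\mathcal E$ is a vector bundle of rank $n+1$, and of degree at least $-(n+1)$ by (1). By the Birkhoff–Grothendieck theorem, $\mathcal E\simeq\bigoplus_i\mathcal O(e_i)$ with $e_0\ge\dots\ge e_n$. We claim that

$$e_0\le(n+1)|S_d| . \tag{2}$$

The claim implies $e_n\ge-(n+1)-ne_0\ge-\sigma_d$. Then $H^1(\mathcal E(\sigma_d\cdot\infty))=0$, which gives the surjectivity.

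To prove (2), take a non-zero section $P$ of $\mathcal E(-e_0\cdot\infty)$. It is a polynomial vector with $\deg P_i\le d\gamma_i-e_0$, and $L_j(P)$ vanishes to order at least $m_{d,j}$ at $c_j$. Let $A=\{L\in V:L(P)=0\}$ and $k=\operatorname{codim}A\ge1$.

Run through the coordinates in order of increasing $\gamma_i$, and keep each one that is independent modulo $A$ of those already kept. We obtain a basis $(x_i)_{i\in B}$ of $V/A$ which contains a basis of the image of each $F^t$. Hence

$$\sum_{L_j\notin A}\theta^d_j+\sum_{i\in B}(1-\gamma_i)=\deg V-\deg A\ge k,$$

where the inequality holds because the system is saturated. In other words,

$$\sum_{L_j\notin A}\theta^d_j\ge\sum_{i\in B}\gamma_i. \tag{3}$$

The $P_i$ with $i\in B$ form a basis of $\{L(P):L\in V\}$. Let $W\ne0$ be their Wronskian. By Lemma 1.2(i), $\deg W\le d\sum_{i\in B}\gamma_i-ke_0$. By Lemma 1.2(ii), $W$ vanishes at $c_j$ to order at least $d\theta_j^d-n-1$ whenever $j\in S_d$ and $L_j\notin A$. Comparing the degree with the number of zeros, and using (3), gives $ke_0\le(n+1)|S_d|$. This proves (2). ∎

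We give $\mathcal P_d$ the Gauss norm. We give $\mathcal Q_d$ the maximum of the absolute values of the coefficients in the bases $1,\ w-c_j,\ (w-c_j)^2,\dots$. Fix a linear right inverse $s_d:\mathcal Q_d\to\mathcal P_d$ of the map in Proposition 2.3.2, and a constant $C_d\ge0$ with $\|s_d\|\le e^{C_d}$.

## §3. Entire curves with prescribed deficiencies and ramification

We keep the notations of 2.3. Fix $\varphi$ as in Theorem B, a radius $R\ge1$, and $0<\eta<1$. We first choose where to put the copies of the interpolation problem.

**Lemma 3.1.** *There exist positive integers $d_\nu\to\infty$ and elements $b_\nu\in K$, $\nu\ge1$, with the following properties.*

*(i) The radii $r_\nu=|b_\nu|$ increase strictly to $\infty$, and $r_1\ge R/\eta$.*

*(ii) The function $\Phi(r)=\sum_\nu d_\nu\log^+(r/r_\nu)$ satisfies $\Phi(r)\sim\varphi(r)$.*

*(iii) The numbers $\ell_\nu=\Phi(r_\nu)/d_\nu$ satisfy $(1+C_{d_\nu})\log r_\nu=o(\ell_\nu)$.*

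*Proof.* Put $R_0=R/\eta$. For $r\ge R_0$ write

$$\varphi(r)=\varphi(R_0)+\int_{R_0}^r\psi(t)\,\frac{dt}t,$$

with $\psi$ non-decreasing, right continuous and unbounded. Put

$$\rho(x)=\min\{t\ge R_0:\psi(t)\ge x\},\qquad h(r)=\inf_{r'\ge r}\frac{\varphi(r')}{\log r'} .$$

Both functions tend to $\infty$. Choose $d_\nu\to\infty$ so slowly that $d_\nu=o(\nu)$ and $d_\nu(1+C_{d_\nu})=o(h(\rho(\nu)))$. Put $D_\nu=d_1+\dots+d_\nu\ge\nu$.

Since $|K^\times|$ is dense in $\mathbb R_{>0}$, we can choose $b_\nu$ satisfying (i) and

$$0\le\log r_\nu-\log\rho(D_\nu)\le2^{-\nu}/d_\nu .$$

For large $t$, the sum of the $d_\nu$ with $\rho(D_\nu)\le t$ is the largest $D_\nu$ not exceeding $\psi(t)$. This is asymptotic to $\psi(t)$, because $d_{\nu+1}=o(D_\nu)$. Integration gives $\sum_\nu d_\nu\log^+(r/\rho(D_\nu))\sim\varphi(r)$. The last sum differs from $\Phi(r)$ by at most $1$, which proves (ii).

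Finally $r_\nu\ge\rho(\nu)$, so $\ell_\nu\ge(1-o(1))\,h(\rho(\nu))\log r_\nu/d_\nu$. This gives (iii). ∎

We will use the following consequence of (ii). If $(\alpha_\nu)$ is a real sequence with $\alpha_\nu/d_\nu\to\alpha$, then

$$\sum_\nu\alpha_\nu\log^+(r/r_\nu)=\alpha\,\varphi(r)+o(\varphi(r)). \tag{4}$$

Indeed, any finite number of terms contributes $O(\log r)=o(\varphi(r))$.

By (iii) there is an index $\nu_0$ such that, for $\nu>\nu_0$,

$$\log r_\nu\le\ell_\nu/2,\qquad C_{d_\nu}\le\ell_\nu/2,\qquad e^{-\ell_\nu/2}\le\eta . \tag{5}$$

The number $e^{\Phi(r_\nu)}$ lies in the divisible group $|K^\times|$. So for $\nu>\nu_0$ we may choose $\varepsilon_\nu\in K$ with $|\varepsilon_\nu|=r_\nu e^{-\ell_\nu}$. Let $\mathcal D_\nu$ be the closed disc

$$z=b_\nu+\varepsilon_\nu w,\qquad |w|\le1 .$$

It lies on the circle $|z|=r_\nu$, so these discs are pairwise disjoint. For $j\in S_{d_\nu}$ put $z_{\nu,j}=b_\nu+\varepsilon_\nu c_j$. Let $\mathcal M\subset\mathcal A^{n+1}$ be the $\mathcal A$-module of vectors $g$ such that

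$$\operatorname{ord}_{z_{\nu,j}}L_j(g)\ge m_{d_\nu,j}\qquad\text{for all }\nu>\nu_0,\ j\in S_{d_\nu}.$$

**Proposition 3.2 (Patching).** *There exists a matrix $G=(G_{ik})_{0\le i,k\le n}$ of entire functions whose columns belong to $\mathcal M$, such that $|G-\mathrm{Id}|_R\le\eta$ and*

$$\log|G_{ik}|_r\le\gamma_i\,\varphi(r)+o(\varphi(r))\qquad\text{for all }i,k.$$

*Proof. Step 1: a diagonal first approximation.* With $D_\nu$ as above and $D_0=0$, put

$$d_{\nu,i}=\lfloor\gamma_iD_\nu\rfloor-\lfloor\gamma_iD_{\nu-1}\rfloor,\qquad a_{\nu,i}=d_{\nu,i}+\sigma_{d_\nu}+4,\qquad \Pi_i(z)=\prod_{\nu\ge1}\Bigl(1-\frac z{b_\nu}\Bigr)^{a_{\nu,i}} .$$

We have $d_{\nu,i}\ge\lfloor\gamma_id_\nu\rfloor$ and $|d_{\nu,i}-\gamma_id_\nu|\le1$. The $\Pi_i$ are entire. By (4) and Lemma 3.1(i),

$$\log|\Pi_i|_r=\gamma_i\varphi(r)+o(\varphi(r)),\qquad |\Pi_i-1|_R\le\eta. \tag{6}$$

Put $\Phi_i(r)=\sum_\nu d_{\nu,i}\log^+(r/r_\nu)$. The partial sums of the $d_{\nu,i}$ differ from those of the $\gamma_id_\nu$ by at most $1$. Hence $|\Phi_i(r)-\gamma_i\Phi(r)|\le\log r$. Since $\Phi(r_\nu)=d_\nu\ell_\nu$, we get for $\nu>\nu_0$

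$$|\Phi_i(r_\nu)-d_{\nu,i}\ell_\nu|\le\log r_\nu+\ell_\nu\le\tfrac32\ell_\nu . \tag{7}$$

In the coordinate $w$ of $\mathcal D_\nu$ we can write $\Pi_i=\pi_{\nu,i}\,w^{a_{\nu,i}}U_{\nu,i}(w)$, with $\pi_{\nu,i}\in K^\times$ and

$$U_{\nu,i}(w)=\prod_{\mu\ne\nu}\Bigl(1+\frac{\varepsilon_\nu w}{b_\nu-b_\mu}\Bigr)^{a_{\mu,i}} .$$

The function $U_{\nu,i}$ is entire. As $|b_\nu-b_\mu|\ge r_\nu$, we have $|U_{\nu,i}-1|\le e^{-\ell_\nu}$ on $\mathcal D_\nu$. Further,

$$\log|\pi_{\nu,i}|=\sum_{\mu<\nu}a_{\mu,i}\log(r_\nu/r_\mu)-a_{\nu,i}\ell_\nu .$$

This equals $\Phi_i(r_\nu)-d_{\nu,i}\ell_\nu$ plus a quantity independent of $i$. Let $\pi_\nu$ be one of the $\pi_{\nu,i}$ of largest absolute value. By (7),

$$|\pi_\nu/\pi_{\nu,i}|\le e^{3\ell_\nu},\qquad \sup_{\mathcal D_\nu}|\Pi_i|\le|\pi_\nu| . \tag{8}$$

*Step 2: corrections attached to one disc.* For $g\in\mathcal A^{n+1}$ and $\nu>\nu_0$ define

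$$\operatorname{ev}_\nu(g)=\Bigl(\pi_\nu^{-1}L_j\bigl(g(b_\nu+\varepsilon_\nu w)\bigr)\Bigr)_j\in\mathcal Q_{d_\nu}.$$

Then $\mathcal M$ is the intersection of the kernels of the $\operatorname{ev}_\nu$, and

$$\|\operatorname{ev}_\nu(g)\|\le|\pi_\nu|^{-1}\sup_{\mathcal D_\nu}|g|.$$

Let $y\in\mathcal Q_{d_\nu}$ and $P=s_{d_\nu}(y)$. Define an entire vector $\Gamma_\nu(y)$ by

$$\Gamma_\nu(y)_i=\pi_\nu\,P_i(w)\,U_{\nu,i}(w),\qquad w=(z-b_\nu)/\varepsilon_\nu .$$

If the $U_{\nu,i}$ were replaced by $1$, its image under $\operatorname{ev}_\nu$ would be $y$. Therefore (5) gives

$$\|\operatorname{ev}_\nu(\Gamma_\nu(y))-y\|\le e^{C_{d_\nu}-\ell_\nu}\|y\|\le\eta\|y\|. \tag{9}$$

We can also write $\Gamma_\nu(y)_i=\Pi_i\,u_i$, where

$$u_i=(\pi_\nu/\pi_{\nu,i})\,P_i(w)\,w^{-a_{\nu,i}} .$$

Since $\deg P_i\le a_{\nu,i}-4$, the function $u_i$ is a polynomial in $w^{-1}$ divisible by $w^{-4}$. By (5) and (8), wherever $|w|\ge e^{\ell_\nu}$ we have

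$$|u_i|\le e^{3\ell_\nu+C_{d_\nu}-4\ell_\nu}\|y\|\le e^{-\ell_\nu/2}\|y\| .$$

The condition $|w|\ge e^{\ell_\nu}$ means $|z-b_\nu|\ge r_\nu$. It holds on $\mathcal D_\mu$ for $\mu\ne\nu$. It also holds for every norm $|\cdot|_r$, because $|z-b_\nu|_r=\max(r,r_\nu)$. Using (8) on $\mathcal D_\mu$, we conclude that

$$\|\operatorname{ev}_\mu(\Gamma_\nu(y))\|\le\eta\|y\|\quad(\mu\ne\nu),\qquad |\Gamma_\nu(y)_i|_r\le e^{-\ell_\nu/2}\|y\|\,|\Pi_i|_r\quad(r\ge1). \tag{10}$$

*Step 3: correcting on all the discs at once.* Let $\mathcal Y$ be the Banach space of bounded sequences $y=(y_\nu)_{\nu>\nu_0}$ with $y_\nu\in\mathcal Q_{d_\nu}$, under the supremum norm. Since $\ell_\nu\to\infty$, (10) shows that $\Gamma(y)=\sum_\nu\Gamma_\nu(y_\nu)$ converges uniformly on every disc, and

$$|\Gamma(y)_i|_r\le\eta\|y\|\,|\Pi_i|_r.$$

Write $\operatorname{ev}=(\operatorname{ev}_\nu)_{\nu>\nu_0}$. By (9), (10) and the ultrametric inequality, $\operatorname{ev}\circ\,\Gamma$ is an endomorphism of $\mathcal Y$ at distance at most $\eta<1$ from the identity. It is therefore a bijective isometry.

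Let $g^{(k)}$ be the $k$-th column of $\operatorname{diag}(\Pi_0,\dots,\Pi_n)$. By (8), $\operatorname{ev}(g^{(k)})$ lies in the unit ball of $\mathcal Y$. So it equals $\operatorname{ev}(\Gamma(y^{(k)}))$ for some $y^{(k)}$ with $\|y^{(k)}\|\le1$.

Let $G$ have the columns $g^{(k)}-\Gamma(y^{(k)})$. They belong to $\mathcal M$. For each $r\ge1$, the $i$-th row of $G$ differs from that of the diagonal matrix by at most $\eta|\Pi_i|_r$. The required estimates now follow from (6). ∎

Because the systems $\theta^d$ are saturated, the imposed vanishing accounts for almost all the zeros of the Wronskian. This determines the value distribution of the curve.

**Proposition 3.3.** *Let $g\in\mathcal M$ have linearly independent entries satisfying $\log|g_i|_r\le\gamma_i\varphi(r)+o(\varphi(r))$. Write $g=\kappa f$ as in Proposition 1.1(iii). Then the curve $f$ satisfies $T(r)\sim\varphi(r)$, and both limit formulas of Theorem B hold for every hyperplane.*

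*Proof.* Let $W$ be the Wronskian of $g_0,\dots,g_n$. Let $E$ be the divisor which takes the value $(m_{d_\nu,j}-n)^+$ at $z_{\nu,j}$ and vanishes elsewhere. By (1) and the estimate $|S_d|=o(d)$,

$$\frac1d\sum_{j\in S_d}(m_{d,j}-n)^+\longrightarrow\sum_i\gamma_i .$$

So (4) gives

$$N(r,E)=\sum_i\gamma_i\,\varphi(r)+o(\varphi(r)). \tag{11}$$

For a hyperplane $H=\{L=0\}$ put $\mu_H(z)=(\operatorname{ord}_zL(f)-n)^+$. By Lemma 1.2(ii) and (iii), for any two distinct hyperplanes $H,H'$ and any $z$,

$$\operatorname{ord}_zW\ge(n+1)\operatorname{ord}_z\kappa+\mu_H(z)+\mu_{H'}(z). \tag{12}$$

Since $g\in\mathcal M$, at $z=z_{\nu,j}$ we also have

$$\operatorname{ord}_z\kappa+\mu_{H_j}(z)\ge E(z). \tag{13}$$

Hence the divisor $X=\operatorname{div}W-E$ satisfies $X\ge\operatorname{div}\kappa\ge0$. Jensen's formula and Lemma 1.2(i) give

$$N(r,E)+N(r,X)=\log|W|_r+O(1)\le\sum_i\log|g_i|_r+O(1)\le\sum_i\gamma_i\,\varphi(r)+o(\varphi(r)).$$

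Comparing with (11), we obtain

$$N(r,X)=o(\varphi),\qquad \log|W|_r=\sum_i\gamma_i\,\varphi+o(\varphi),\qquad \log|g_i|_r=\gamma_i\varphi+o(\varphi). \tag{14}$$

In particular $\log|\kappa|_r=o(\varphi)$. As $\max_i\gamma_i=1$, it follows that $T(r)\sim\varphi(r)$.

*Proximity.* Let $L=\sum_il_ix_i\ne0$. Choose $i$ with $l_i\ne0$ and $\gamma_i$ maximal, so that $\gamma_i=1-\omega(L)$. The ultrametric inequality gives $\log|L(g)|_r\le\gamma_i\varphi+o(\varphi)$.

Apply Lemma 1.2(i) to the basis obtained from $g_0,\dots,g_n$ by replacing $g_i$ with $L(g)$. Together with (14), this gives the opposite inequality. Hence $m(r,H)=\omega(L)\varphi+o(\varphi)$.

*Ramification.* Let $E_H$ be the part of $E$ supported on those $z_{\nu,j}$ for which $H_j=H$. We claim that $|\mu_H(z)-E_H(z)|\le X(z)$ for every $z$.

- If $z=z_{\nu,j}$ and $H=H_j$, then (13) gives $\mu_H(z)\ge E(z)-X(z)$, and (12) gives $\mu_H(z)\le E(z)+X(z)$.
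- If $z=z_{\nu,j}$ and $H\ne H_j$, then (12) with $H'=H_j$, together with (13), gives $\mu_H(z)\le X(z)$.
- At every other point, $\mu_H(z)\le\operatorname{ord}_zW=X(z)$.

Thus $N_1(r,H)=N(r,E_H)+o(\varphi)$. If $H$ is not in the family, then $E_H=0$. If $H=H_j$, then $(m_{d,j}-n)^+/d\to\theta_j$, so (4) gives $N(r,E_H)=\theta_j\varphi+o(\varphi)$. ∎

### 3.4. Proof of the main results

Let $G$ be as in Proposition 3.2. Let $p\in\mathcal A^{n+1}$ satisfy $\log^+|p|_r=o(\varphi(r))$. Then $g=Gp$ lies in $\mathcal M$ and satisfies the growth hypothesis of Proposition 3.3. It remains to choose $p$ so that the image is Zariski dense.

Put $\chi(r)=(\varphi(r)^+\log r)^{1/2}$. Then $\chi=o(\varphi)$ and $\chi(r)/\log r\to\infty$. So the numbers $\beta_k=\inf_{r\ge1}r^{-k}e^{\chi(r)}$ are positive. Let $\mathcal B$ be the Banach space of series

$$p=\sum_kp_kz^k,\qquad p_k\in K^{n+1},\qquad |p_k|/\beta_k\to0,$$

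with norm $\|p\|=\max_k|p_k|/\beta_k$. Its elements are entire and satisfy $|p|_r\le\|p\|e^{\chi(r)}$. It contains all polynomial vectors.

For $q\ge1$ let $W_q(p)$ be the Wronskian of the monomials of degree $q$ in the entries of $Gp$. The set $\Omega_q=\{p\in\mathcal B:W_q(p)\ne0\}$ is open.

It is also non-empty. The monomials of degree $q$ in the entries of

$$v=(1,\ z,\ z^{q+1},\ \dots,\ z^{(q+1)^{n-1}})$$

are distinct powers of $z$, so their Wronskian is non-zero. As $G(0)$ is invertible, there is a polynomial vector $p$ for which $Gp$ agrees with $v$ to any given order at $0$. If this order is large enough, then $p\in\Omega_q$.

On an affine line through this $p$, the function $W_q$ is a non-zero polynomial in the parameter, with coefficients in $\mathcal A$. It has only finitely many zeros on that line. Hence $\Omega_q$ is dense.

By Baire's theorem, $\bigcap_q\Omega_q$ is dense in $\mathcal B$. For $p$ in this intersection, the curve defined by $Gp$ lies on no hypersurface, and Proposition 3.3 applies to it.

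Finally, let $f^0$ be any entire curve, represented by a vector without common zeros. Its entries generate the unit ideal on $|z|\le R$, so $\max_i|f^0_i(z)|$ is bounded below there by a positive constant. Approximate $f^0$ on this disc by a polynomial vector, and approximate the latter by some $p\in\bigcap_q\Omega_q$. Since $|G-\mathrm{Id}|_R\le\eta$, and $\eta$ was arbitrary, $|Gp-f^0|_R$ can be made as small as we wish. The corresponding maps to $\mathbb P^n$ are then uniformly close on the disc.

This proves Theorem B. It gives the sufficiency in Theorem A, because $\omega(L_j)=\delta_j$. The necessity is Proposition 2.2.1 combined with Lemma 2.1.2. Corollary C is the case $n=1$, with $\varphi(r)=(\log r)^2$, $r^\alpha$ or $e^r$ according as the order is to be $0$, $\alpha\in(0,\infty)$ or $\infty$. ∎

**Remark 3.5.** **(i)** If all $\delta_j$ vanish, condition (iii) is automatic. So Cartan's truncated defects, $\liminf\,(m+N_1)/T$, can be any numbers in $[0,1]$ with sum at most $n+1$, for any growth $\varphi$ as in Theorem B. Thus the truncated non-archimedean defect relation cannot be improved, even for Zariski dense curves.

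**(ii)** The proofs use characteristic $0$ through the non-vanishing of Wronskians. We make no claim for fields of positive characteristic, for hyperplanes not in general position, or for moving targets.

**Examples 3.6.** **(i)** Let $n=2$, and suppose $\delta_j=0$ for $j\ne1,2$. In addition to $\delta_j+\theta_j\le1$ and $\sum_j(\delta_j+\theta_j)\le3$, Theorem A requires exactly that

$$\theta_a+\theta_b+\min(\delta_1,\delta_2)\le2\qquad\text{for all distinct }a,b\notin\{1,2\}.$$

With all other weights zero, $(\delta_1,\delta_2,\theta_3,\theta_4)$ can equal $(1,0,1,1)$ or $(0,1,1,1)$, but not $(\frac12,\frac12,1,1)$. So the set of solutions is not convex, even when the two lines allowed to be deficient are fixed.

**(ii)** Let $2\le k\le n$. Put $\theta_j=1$ on a set $I$ of $k$ indices, put $\delta_j=1/n$ on $n+2-k$ other indices, and let all remaining weights be zero. Conditions (i) and (ii) hold. Condition (iii) holds with equality for the proper subsets of $I$. It holds for every set not contained in $I$, because $\sum_j\delta_j\le1$. For $I$ itself it reads $k+1/n\le k$, and fails. Hence no value of $k$ can be omitted from (iii).
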